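# Nonlinear fluctuations and rigidity of the bounce in Eddington-inspired Born–Infeld theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For negative coupling $\kappa$, Eddington-inspired Born–Infeld (EiBI) gravity replaces the big bang by a bounce at a maximum density, where linear gravitational waves diverge. We study this bounce in the full nonlinear theory with a barotropic fluid, assuming no symmetry and no smallness. If one fluid element reaches the maximum density with $C^4$ physical fields, then this density is attained on a whole hypersurface orthogonal to the flow. The hypersurface has constant curvature $K$, and the fluid leaving it has no vorticity. If the fields are smooth and the hypersurface is compact, the solution is exactly FLRW, unless its Laplacian has an eigenvalue $6j(j+1)(|\kappa|^{-1}-2K)$ with $j$ a positive integer. For localized perturbations of the flat universe there is no exception. Outside the resonant case, the only fluctuation spectrum compatible with a smooth bounce is zero.

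## I. Introduction

Gravitational waves (GW) now test gravity directly [1], and any proposal for removing the initial singularity must say what happens to them at high density. A much-studied proposal is the EiBI theory [2],

$$
S=\frac{2}{\kappa}\int d^4x\left[\sqrt{|g_{\mu\nu}+\kappa R_{\mu\nu}(\Gamma)|}-\lambda\sqrt{|g|}\right]+S_m[g,\Psi],\tag{1}
$$

with an independent connection $\Gamma$. For $\kappa<0$ its homogeneous and isotropic (FLRW) solutions bounce at a finite density [2,3].

In [4] it was found that linear tensor modes diverge at this bounce, and it was asked whether nonlinear evolution could stabilise them. The divergence survives a time-dependent equation of state [5], and linear scalar and vector modes were studied in [6]. In [7] the linear tensor modes were used to compute a graviton fluctuation spectrum in the low- and high-density limits. A minisuperspace quantization was explored in [8].

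The nonlinear results known to us assume symmetry. The shear of Bianchi I models diverges at the maximum density [9], and inhomogeneity turns the bounce of circularly symmetric dust in $2+1$ dimensions into a singularity [10]. These results leave room for solutions without symmetry in which waves, rotation and density contrasts together keep the physical metric regular.

Our aim is to determine the fluctuations that a regular bounce admits in the exact $3+1$ theory. Theorem 1 is local and fixes the geometry of the bounce surface. Theorem 2 shows that, apart from explicit resonances, a smooth bounce admits no fluctuations at all.

Sec. II gives the field equations and Sec. III proves Theorem 1. In Sec. IV we derive exact perturbation equations, and in Sec. V we prove Theorem 2.

## II. EiBI field equations

We set $8\pi G=1$ and use signature $(-+++)$. The field equations are [2]

$$
\sqrt{|q/g|}\;q^{\mu\nu}=\lambda g^{\mu\nu}-\kappa T^{\mu\nu},\qquad q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}[q].\tag{2}
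$$

They imply that $T^{\mu\nu}$ is conserved with respect to the physical metric $g$. We take $\kappa=-\ell^2<0$, $\lambda>0$ and a perfect fluid with velocity $u$, density $\rho$ and pressure $P$. Define

$$
A=\lambda-\ell^2\rho,\qquad B=\lambda+\ell^2P,\qquad \rho_B=\lambda/\ell^2 .
$$

We assume that $P(\rho)$ is real analytic on $(0,\rho_B]$, endpoint included, with $\rho+P>0$ and $dP/d\rho\le1$. This covers dust and radiation. Then $B>A\ge0$, and the first equation in (2) gives

$$
q_{\mu\nu}=-X^2u_\mu u_\nu+Y^2(g_{\mu\nu}+u_\mu u_\nu),\qquad X^4=B^3/A,\quad Y^4=AB.\tag{3}
$$

We introduce functions $a(\rho)$ and $N(\rho)$ by

$$
d\ln a=-\frac{d\rho}{3(\rho+P)},\qquad d\ln N=-\frac{dP}{\rho+P},
$$

normalised so that $a=NB=1$ at $\rho_B$, and we set

$$
Z=e^y=a^2Y^2,\qquad n=NX,\qquad m=n\sqrt Z=aNB,\qquad c_q^2=\frac23\frac{d\ln n}{dy}.\tag{4}
$$

The density is an analytic function of $y$, because

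$$
\frac{dy}{d\rho}=-\frac{2}{3(\rho+P)}-\frac{\ell^2}{2A}+\frac{\ell^2}{2B}\frac{dP}{d\rho}<0 .
$$

Since $Z^2=a^4AB$ has a simple zero at $\rho_B$, the functions $a,N,m$ are analytic in $Z^2$ there. In particular,

$$
m=1+O(Z^2),\qquad c_q^2=-\tfrac13+O(Z^2).\tag{5}
$$

The quantity $c_q^2$ is the squared sound speed of the apparent fluid [11] that sources $q$. It is negative near the bounce.

**Definition.** Let $g,u,\rho$ be $C^k$ fields on a four-manifold $M$. Let $\Omega\subset M$ be an open set on which $0<\rho<\rho_B$ and (2) holds, with $\rho=\rho_B$ on $\partial\Omega$. There is a *$C^k$ bounce* at $o\in\partial\Omega$ if a segment of a flow line lying in $\Omega$ ends at $o$.

Reversing time if necessary, we take $o$ to be the past end of the segment. No equation is imposed outside $\Omega$, so regularity is required from one side only. The metric $q$ is not required to be regular at $o$.

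## III. The Eddington limit without symmetry

**Theorem 1.** *Suppose there is a $C^4$ bounce at $o$. Let $\Sigma$ be the set of events that can be joined to $o$ by curves orthogonal to $u$. Then:*

1. *$\Sigma$ is an immersed hypersurface orthogonal to $u$, and $\rho=\rho_B$ on $\Sigma$.*
2. *The flow lines leave $\Sigma$ into $\Omega$, and their vorticity vanishes.*
3. *The metric $\gamma_0$ induced by $g$ on $\Sigma$ has constant curvature $K$.*

Thus the centre of a collapsing cloud cannot bounce regularly ahead of its neighbours, and a rotating fluid element cannot bounce regularly at all.

### A. A pointwise estimate

Let $\theta,\sigma,\omega,b$ be the expansion, shear, vorticity and acceleration of $u$. Let $D$ be the derivative projected orthogonally to $u$, and write $|\omega|^2=\omega_{\mu\nu}\omega^{\mu\nu}$.

**Lemma 1.** *On the intersection of $\Omega$ with any compact subset of $M$,*

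$$
|D\ln A|^2+\frac{u(A)^2}{A}+\frac{|\omega|^2}{A}\le C .\tag{6}
$$

*Proof.* For any metric and any unit timelike congruence, the Raychaudhuri equation and the threading decomposition of the scalar curvature [12] read

$$
\begin{aligned}
R_{\mu\nu}u^\mu u^\nu&=-u(\theta)-\tfrac13\theta^2-|\sigma|^2+|\omega|^2+\nabla\!\cdot b,\\
R&=R^*+2u(\theta)+\tfrac43\theta^2+|\sigma|^2+|\omega|^2-2\nabla\!\cdot b .
\end{aligned}
$$

Here $R^*$ is built from the rest-space metric in comoving coordinates by the usual formula, with each $\partial_i$ replaced by its projection orthogonal to $u$. Hence

$$
R_{\mu\nu}u^\mu u^\nu-\tfrac12R=-\tfrac12R^*+2\nabla\!\cdot b-2u(\theta)-\theta^2-\tfrac32|\sigma|^2+\tfrac12|\omega|^2.\tag{7}
$$

We apply (7) to $q$ and $\tilde u=u/X$, and multiply by $Y^2$. Tildes denote quantities of $q$. By (2), the left side becomes

$$
\ell^{-2}\left(3Y^2-\tfrac32A/B-\tfrac32\right),
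$$

which is bounded.

Put $V=b+D\ln X$ and $W=b+D\ln B$. Since $XY=B$, we have $D\ln Y=W-V$. The acceleration one-form of $\tilde u$ is $V$, and

$$
Y^2\tilde R^*=R^*-4D\!\cdot\!(W-V)-2|W-V|^2,\qquad Y^2\,\tilde\nabla\!\cdot\tilde b=D\!\cdot\! V+W\!\cdot\! V .
$$

The first two terms on the right of (7) therefore give

$$
|V|^2+|W|^2+2D\!\cdot\! W-\tfrac12R^*=|V|^2+O(1).
$$

Next, $\tilde\theta=\Theta/X$ with $\Theta=\theta+\frac34u(\ln AB)$. The expansion terms give

$$
-\frac AB\left[2u(\Theta)-2\Theta\,u(\ln X)+\Theta^2\right]=\frac{9\,u(A)^2}{16AB}+O(1).
$$

The shear term is $-\frac32(A/B)|\sigma|^2=O(1)$, and the vorticity term is $\frac12(B/A)|\omega|^2$. Each $O(1)$ is controlled by two derivatives of $g,u,\rho$. Altogether,

$$
|V|^2+\frac{9\,u(A)^2}{16AB}+\frac{B}{2A}|\omega|^2=O(1).
$$

All three terms are nonnegative, and $V=-\frac14D\ln A+O(1)$. This proves (6). ∎

### B. The bounce surface

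By (6), $A$ changes by a bounded factor along a curve orthogonal to $u$ that has bounded length and stays in a compact set. Such a curve cannot leave $\Omega$.

Label the flow lines near $o$ by $x\in\mathbb R^3$, with $x=0$ through $o$. Let $s$ be proper time on the line $x=0$, with $s=0$ at $o$. Starting from the point $s$ of this line, lift the segment from $0$ to $x$ orthogonally to $u$, and label the endpoint $(s,x)$. These are coordinates near $o$, and

$$
C^{-1}A(s,0)\le A(s,x)\le CA(s,0),\qquad s>0.\tag{8}
$$

Thus $\{s>0\}\subset\Omega$ and $\{s=0\}\subset\partial\Omega$. By (6), $\omega=0$ on $\{s=0\}$.

Let $u^\flat=u_\mu dx^\mu$. Euler's equation says that the two-form $d(u^\flat/N)$ annihilates $u$. This form is therefore Lie transported by the flow, and it is proportional to $\omega$. It vanishes at $s=0$, hence along all the flow lines leaving $s=0$.

It follows that $u^\flat=-N\,dt$ near $o$, for a function $t$ with $t(o)=0$. This function is constant on the lifted segments, so $\{s=0\}=\{t=0\}$ is orthogonal to $u$.

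The same lifting argument applies along any orthogonal curve from $o$. It shows that the endpoint of the curve is again the past end of a flow segment in $\Omega$. The local construction therefore applies at every point of $\Sigma$, which proves parts 1 and 2.

### C. Curvature of the bounce surface

Transport coordinates from $\Sigma$ along $\partial_t=Nu$. The continuity equation gives

$$
g=-N^2dt^2+a^2\gamma_{ij}dx^idx^j,\qquad q=-n^2dt^2+Z\gamma_{ij}dx^idx^j,\tag{9}
$$

with $\det\gamma=\det\gamma_0$ and $\gamma|_{t=0}=\gamma_0$. A dot denotes $\partial_t$. Let $S=\frac12\gamma^{-1}\dot\gamma$, which is trace-free, and let $\Delta_q$ be the Laplacian of $Z\gamma$.

The slices have extrinsic curvature $n^{-1}(S+\frac12\dot y\,\mathbb 1)$ in $q$. The Raychaudhuri, momentum, trace-free evolution and Hamiltonian equations that follow from $R_{\mu\nu}[q]=(g_{\mu\nu}-q_{\mu\nu})/\ell^2$ are

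$$
\ddot y+\tfrac12(1-3c_q^2)\dot y^2+\tfrac23|S|^2-\tfrac23n\Delta_qn=-\frac{2}{3\ell^2}(n^2-N^2),\tag{10}
$$

$$
\operatorname{div}_\gamma\!\left(Z^2S/m\right)=Z^{3/2}\,d(\dot y/n),\tag{11}
$$

$$
\frac1m\,\partial_t\!\left(\frac{Z^2}{m}S\right)+\Big[\gamma^{-1}\big(\mathrm{Ric}[m^2\gamma]-2\,d\ln n\otimes d\ln n\big)\Big]^{\rm TF}=0,\tag{12}
$$

$$
R[\gamma]-2\Delta_\gamma y-\tfrac12|dy|_\gamma^2+\frac{3\dot Z^2-2Z^2|S|^2}{2m^2}=\frac1{\ell^2}\left(3a^2-2Z-\frac{N^2Z^2}{m^2}\right).\tag{13}
$$

From here on $d$ is the spatial differential. In (12) we used $Z\gamma=n^{-2}m^2\gamma$ and the conformal transformation law of the Ricci tensor.

By Lemma 1, $dy$ and $\dot Z$ are bounded, so the left side of (11) is $O(Z^2)$. Since $\dot y/n=\partial_t\int_0^Z dz/(m\sqrt z)$, Eq. (11) gives

$$
\partial_t\big(\sqrt Z\,dy/m\big)=O(\sqrt Z).
$$

Integrating from $t=0$,

$$
\sqrt Z\,|dy|\le C\int_0^t\sqrt Z\,dt'.
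$$

Fix $x$. Choose times $t_i\to0$ at which $Z(\cdot,x)$ attains its maximum over $[0,t_i]$. Then

$$
|dy|(t_i,x)\le Ct_i.\tag{14}
$$

Evaluate (12) at $(t_i,x)$. The first term tends to zero, because $Z^2$ and $\partial_tZ^2$ do. Also $d\ln n=d\ln m-\frac12dy\to0$, and $\mathrm{Ric}[m^2\gamma]\to\mathrm{Ric}[\gamma_0]$.

Hence $\gamma_0$ has vanishing trace-free Ricci tensor. By Schur's lemma it has constant curvature, which completes the proof of Theorem 1. ∎

## IV. EiBI perturbations beyond linear order

### A. The background

From now on the fields are $C^\infty$. When $S=0$ and $Z=\bar Z(t)$, Eq. (10) reduces to

$$
\ddot{\bar Z}=\frac{1+3c_q^2}{2\bar Z}\,\dot{\bar Z}^2-\frac{2}{3\ell^2}\left(m^2-N^2\bar Z\right).\tag{15}
$$

By (5), this equation is analytic at $\bar Z=0$. The FLRW bounce of curvature $K<1/(2\ell^2)$ is its solution with

$$
\bar Z(0)=0,\qquad \dot{\bar Z}(0)=\alpha,\qquad \alpha^2=2/\ell^2-4K,\quad\alpha>0,\tag{16}
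$$

where the value of $\alpha$ comes from (13).

Let $T$ be any time such that the flow of $\partial_t$ carries $\Sigma$ into $\Omega$ for $0<t<T$. We consider two cases.

- **Closed case.** $\Sigma$ is compact.
- **Localized case.** $(\Sigma,\gamma_0)$ is Euclidean space. The differences $\rho-\bar\rho$ and $\gamma-\gamma_0$ are smooth functions of $t\in[0,T)$ with values in every Sobolev space $H^k(\Sigma)$. Here $\bar\rho(t)$ is the density of the flat FLRW bounce.

**Lemma 2.** *In both cases $Z$ is smooth up to $t=0$, $K<1/(2\ell^2)$, and $\dot Z(0,x)=\alpha$ for all $x$.*

*Proof.* The smooth function $Z^2$ and its first time derivative vanish at $t=0$. We first show that its second time derivative does not.

In the closed case, (5), (10) and the boundedness of $\dot Z$ give

$$
\ddot Z-\tfrac23Zn\Delta_qn=-\frac{2}{3\ell^2}+O(Z)<0
$$

on $(0,t_0]\times\Sigma$ for small $t_0$. Choose $\varepsilon>0$ with $Z(t_0,\cdot)\ge\varepsilon t_0$. Suppose that $Z-\varepsilon t$ has a negative minimum on $[0,t_0]\times\Sigma$. There $\ddot Z\ge0$. Since $n$ decreases with $Z$, it has a spatial maximum there, so $\Delta_qn\le0$. This contradicts the inequality above, and so $Z\ge\varepsilon t$.

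In the localized case, $\partial_t^2Z^2(0,x)\to4/\ell^2$ as $|x|\to\infty$. It is therefore nonzero at some point, and by (8) at every point.

In both cases $Z^2/t^2$ is smooth and positive, so $Z/t$ is too. Now (14) gives $d\ln\dot Z(0,\cdot)=0$. The limit of (13) at $t=0$ is $6K+\frac32\dot Z^2=3/\ell^2$. ∎

### B. Exact perturbation equations

Write

$$
Z=\bar Z\,e^{\psi},\qquad \gamma=\gamma_0\,e^{h},\qquad\Phi=(\psi,h),
$$

where $h$ is symmetric and trace-free with respect to $\gamma_0$. This is a change of variables and involves no approximation. By Lemma 2, $\Phi$ is smooth up to $t=0$ with values in every $H^k$, and $\Phi(0)=0$.

From here on, $\nabla$, $\Delta$, $\operatorname{div}$ and the $L^2$ norm $\|\cdot\|$ refer to $\gamma_0$. Split $h=h_T+h_L$ orthogonally [13]. The part $h_T$ is transverse and traceless, and $h_L$ is the trace-free symmetrised gradient of a vector field $\zeta$. In constant curvature, $\Delta$ preserves this splitting.

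By the conformal Korn and Sobolev inequalities, $\zeta$ can be chosen with $\|\nabla\zeta\|+\|\zeta\|_{L^6}\le C\|h_L\|$. Since $\|h_L\|^2=-\langle\zeta,\operatorname{div}h\rangle$,

$$
\operatorname{div}h=df+F\quad\Longrightarrow\quad\|h_L\|\le C\big(\|f\|+\|F\|_{L^{6/5}}\big).\tag{17}
$$

We need the equations both at the bounce and at later times. Fix $t_1\ge0$, put $\tau=t-t_1=e^\xi$, and let a prime denote $\partial_\xi=\tau\partial_t$.

Multiply (10) by $\tau^2$, (11) by $\tau m/Z^2$ and (12) by $\tau^2m^2/Z^2$. Solve for $\psi''$ and $h''$, and separate the terms linear in $\Phi$. For (12) we use

$$
\delta(\gamma^{-1}\mathrm{Ric}[\gamma])_{ij}=\tfrac12(2K-\Delta)h_{ij}+\nabla_{(i}(\operatorname{div}h)_{j)} .
$$

The last term drops out of the transverse traceless projection, as does the Hessian of $\delta\ln m$. The result is

$$
\psi''+p_1\psi'+p_0\psi-c_q^2\nu^2\Delta\psi=Q_1,\tag{18}
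$$

$$
h_T''+p_2h_T'+\nu^2(2K-\Delta)h_T=Q_2,\tag{19}
$$

$$
\operatorname{div}h'=d\big(2\psi'-3c_q^2\bar y'\psi\big)+Q_3.\tag{20}
$$

The coefficients are evaluated on the background:

$$
\nu=\frac{\tau m}{\bar Z},\qquad p_1=(1-3c_q^2)\bar y'-1,\qquad p_2=2\bar y'-\frac{m'}{m}-1,
$$

$$
p_0=-\frac32\frac{dc_q^2}{dy}\,\bar y'^2+\frac{2\tau^2}{3\ell^2}\frac{d(n^2-N^2)}{dy}.
$$

These coefficients, $\bar y'$ and $\nu'/\nu$ are bounded as $\tau\to0$. For $t_1=0$ they are smooth in $t$, and

$$
p_1,\,p_2=1+O(t),\qquad p_0=O(t),\qquad \nu=\alpha^{-1}+O(t).\tag{21}
$$

The remainders $Q_1$ and $Q_3$ are smooth functions of $(\Phi,\nabla\Phi,\nabla^2\Phi,\Phi',\nabla\Phi')$ that vanish to second order at zero. The remainder $Q_2$ is the transverse traceless projection of such a function. Their coefficients are smooth up to $\tau=0$ even when $t_1=0$, because $\bar Z/t$ is smooth and positive. Sobolev embedding then gives, for small $\tau$,

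$$
\mathcal Q:=\|Q_1\|+\|Q_2\|+\|Q_3\|_{L^{6/5}}\le C\big(\|\Phi\|_{H^4}+\|\Phi'\|_{H^4}\big)^2.\tag{22}
$$

As a check, drop $Q_2$ and take $K=0$ and wavenumber $k$. Near the bounce (19) gives $h_T\sim t^s$ with $s=-\frac12\pm\frac12\sqrt{1-2\ell^2k^2}$, the divergent modes of [4]. In agreement with [4,9], Eq. (19) does not contain the effective graviton mass proposed in [7].

## V. Fluctuations at the bounce

Call a compact $(\Sigma,\gamma_0)$ *resonant* if $-\Delta$, acting on functions, has an eigenvalue

$$
\mu_j=6j(j+1)\left(\ell^{-2}-2K\right)\quad\text{for some integer } j\ge1.\tag{23}
$$

**Theorem 2.** *Consider a $C^\infty$ bounce.*

1. *In the localized case, and in the non-resonant closed case, the solution is exactly the FLRW bounce on $[0,T)\times\Sigma$.*
2. *In the resonant closed case, either the same conclusion holds, or $\psi=t^j\psi_j+O(t^{j+1})$ for some $j\ge1$ and some eigenfunction $\psi_j\neq0$ with eigenvalue $\mu_j$. In the latter event $h_T=O(t^{2j})$, so gravitational waves first appear at second order in the density mode.*

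Rescaling a given compact space form produces a resonance for at most countably many sizes. For example, a spherical space form is non-resonant if $K\ell^2$ is irrational. A cubic torus of side $L_0$ is non-resonant if $\pi^2\ell^2/L_0^2$ is irrational.

### A. Solutions with a nonzero Taylor coefficient

Take $t_1=0$. Suppose that $\Phi=t^j\Phi_j+O(t^{j+1})$ with $\Phi_j\ne0$ and $j\ge1$. By (22), $\mathcal Q=O(t^{2j})$. At order $t^j$, Eqs. (18)–(21) give

$$
-\Delta\psi_j=3\alpha^2j(j+1)\psi_j,\qquad j\operatorname{div}h_j=(2j+1)\,d\psi_j,
$$

$$
\big[\alpha^2j(j+1)+2K-\Delta\big]h_{T,j}=0 .
$$

By (16), $\alpha^2+K>0$ for either sign of $K$. The last operator is therefore strictly positive, and $h_{T,j}=0$. The same argument applies successively at every order below $2j$, so $h_T=O(t^{2j})$.

If $\psi_j=0$, then (17) gives $h_{L,j}=0$ as well, contrary to $\Phi_j\ne0$. Thus $\psi_j$ is a square-integrable eigenfunction with eigenvalue $3\alpha^2j(j+1)=\mu_j$. No such function exists on $\mathbb R^3$ or on a non-resonant $\Sigma$.

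It remains to prove that $\Phi=0$ if all its Taylor coefficients vanish.

### B. Solutions vanishing to infinite order

Standard hyperbolic uniqueness does not apply. Near the bounce (18) is elliptic while (19) is hyperbolic, and the remainders couple them through second derivatives. We use a version of the logarithmic convexity method of Agmon and Nirenberg [14].

**Lemma 3.** *Let $\mathcal P$ be a self-adjoint operator on a real Hilbert space, and let $v$ be a $C^1$ function on $(-\infty,\xi_1]$ with values in its domain. Suppose that*

$$
v'=\varpi(\xi)\,\mathcal Pv+f,\qquad\|f\|\le\epsilon(\xi)\|v\|,\qquad\varpi>0,
$$

*and that $\varpi$, $\epsilon$ and $\varpi(\xi)\int_\xi^{\xi_1}\epsilon^2/\varpi$ are bounded. If $\|v\|=O(e^{k\xi})$ for every $k$, then $v\equiv0$.*

*Proof.* Suppose $v(\xi_2)\ne0$, and let $(\xi_-,\xi_2]$ be the largest interval on which $v\neq0$. Put $\mathcal N=\langle\mathcal Pv,v\rangle/\|v\|^2$ and $r=(\mathcal P-\mathcal N)v$. Then

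$$
\mathcal N'=\frac{2\varpi\|r\|^2+2\langle r,f\rangle}{\|v\|^2}\ge-\frac{\epsilon^2}{2\varpi}.
$$

Integrating back from $\xi_2$ shows that $\varpi\mathcal N$ is bounded above. Hence $(\ln\|v\|)'\le\varpi\mathcal N+\epsilon\le C$, and

$$
\|v(\xi)\|\ge e^{-C(\xi_2-\xi)}\|v(\xi_2)\| .
$$

This forces $\xi_-=-\infty$ and contradicts the assumed decay. ∎

Now suppose that $\Phi$ vanishes to infinite order at some $t_1\in[0,T)$. We show that it vanishes for small $\tau>0$.

Let $\mathcal D=\|\Phi\|+\|\Phi'\|$. We remove the loss of derivatives in (22) by interpolation, a device familiar from proofs of nonlinear instability [15]. The $H^{16}$ norms of $\Phi$ and $\Phi'$ are bounded, and $\|\cdot\|_{H^4}\le C\|\cdot\|^{3/4}\|\cdot\|_{H^{16}}^{1/4}$. Since $\mathcal D=O(\tau^4)$,

$$
\mathcal Q\le C\mathcal D^{3/2}\le C\tau^2\mathcal D.\tag{24}
$$

Define

$$
I=\|\psi\|+\|\psi'\|,\qquad E^2=\|h_T'\|^2+\nu^2\|\nabla h_T\|^2+\|h\|^2 .
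$$

Equations (17) and (20) give $\|h_L'\|\le C(I+\mathcal Q)$, so $\mathcal D\le C(I+E+\mathcal Q)$. For small $\tau$ we can absorb $\mathcal Q$ using (24). Differentiating $E^2$ and using (19), we then obtain

$$
\mathcal Q\le C\tau^2(I+E),\qquad E'\le C(E+I).\tag{25}
$$

As $E$ vanishes to infinite order, $I\equiv0$ implies $E\equiv0$. It is therefore enough to prove $\psi=0$.

On the background, $c_q^2$ is analytic in $t$ and not identically zero. It thus has a fixed sign for small $\tau>0$. Where it is negative, put $\varpi=\nu\sqrt{-c_q^2}$. There are three cases.

**Case 1: $t_1=0$.** Here $\varpi=(\sqrt3\,\alpha)^{-1}+O(t)$ and $\varpi'=O(t)$. Put

$$
\chi=t^{1/2}\psi,\qquad L=\left(-\Delta+\tfrac34\alpha^2\right)^{1/2},\qquad v_\pm=\chi'\pm\varpi L\chi .
$$

Then $\|L\chi\|+t^{1/2}I\le C(\|v_+\|+\|v_-\|)$. By (18) and (21),

$$
\chi''=\varpi^2L^2\chi+f_0,\qquad \|f_0\|\le Ct^{3/2}I+t^{1/2}\mathcal Q,
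$$

and consequently

$$
v_\pm'=\pm\varpi Lv_\pm\pm\varpi'L\chi+f_0 .
$$

To control $E$, let $z\ge0$ be the solution of $z'=\beta\varpi z+t^{3/2}I$ that vanishes to infinite order at $t=0$. For a sufficiently large constant $\beta$, Eq. (25) and Grönwall's inequality give $t^{3/2}E\le Cz$.

With $v=(v_+,v_-,z)$, we thus have $t^{3/2}I+t^{1/2}\mathcal Q\le Ct\|v\|$. Hence

$$
v'=\varpi\,\mathrm{diag}(L,-L,\beta)\,v+f,\qquad\|f\|\le Ce^\xi\|v\| .
$$

Lemma 3 applies and gives $v=0$.

**Case 2: $t_1>0$ and $c_q^2<0$.** Now $\varpi$ is a positive power of $\tau$ times a positive analytic function. Therefore $\varpi'/\varpi$ and $\varpi\int_\xi^{\xi_1}\varpi^{-1}$ are bounded.

Let $L=(-\Delta)^{1/2}$, and let $z$ be the solution of $z'=\beta z+I$ that vanishes to infinite order at $\tau=0$. For large $\beta$, Eq. (25) gives $E\le Cz$. By (18) and (25), the vector

$$
v=(\psi'+\varpi L\psi,\ \psi'-\varpi L\psi,\ \psi,\ z)
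$$

satisfies

$$
v'=\varpi\,\mathrm{diag}(L,-L,0,0)\,v+f,\qquad \|f\|\le C\|v\| .
$$

Lemma 3 again gives $v=0$.

**Case 3: $t_1>0$ and $c_q^2>0$.** The logarithmic derivative $(c_q^2\nu^2)'/(c_q^2\nu^2)$ is bounded. By (18) and (25), the energy

$$
\mathcal E=E^2+\|\psi\|^2+\|\psi'\|^2+c_q^2\nu^2\|\nabla\psi\|^2
$$

obeys $\mathcal E'\le C\mathcal E$. Thus $\tau^{-C}\mathcal E$ is nonincreasing. It tends to zero as $\tau\to0$, so $\mathcal E=0$.

To finish the proof, suppose that all Taylor coefficients of $\Phi$ vanish at $t=0$. Case 1 shows that the solution is FLRW on an initial interval. Let $[0,t_1)$ be the largest such interval.

If $t_1<T$, the background extends past $t_1$ by (15), and $\Phi$ vanishes to infinite order at $t_1$. Case 2 or Case 3 then extends the interval, which is a contradiction. Hence $t_1=T$. Together with Sec. V A, this proves Theorem 2. ∎

## VI. Conclusions

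For $\kappa<0$, the tensor instability of EiBI gravity reflects a rigidity of the exact equations. A single event at which the fluid bounces regularly forces an irrotational, simultaneous bounce on a space of constant curvature.

In the localized and non-resonant closed cases, smoothness at the bounce forces the subsequent evolution to be FLRW. The classical amplitude of every mode then vanishes, at all wavenumbers and to all nonlinear orders. Equivalently, such a universe cannot have emerged from a smooth bounce if it contains any gravitational wave or density contrast, however small. In these cases the answer to the question raised in [4] is negative, and the linear spectra of [7] cannot be continued back to a smooth bounce.

Some questions remain open:

- We have not decided whether the resonant alternative in Theorem 2 actually occurs.
- Theorem 2 uses infinite differentiability, whereas Theorem 1 needs four derivatives. For $K=0$ the linear part of (18) has a decaying density mode $t^s$ with $s=-\frac12+\frac12\sqrt{1+2\ell^2k^2/3}$. This suggests that inhomogeneous bounces of finite differentiability may exist, subject to Theorem 1.
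- The theorems exclude regular bounces but do not describe what happens in their place. They do not cover $\kappa>0$, non-barotropic matter or quantum effects.
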